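\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\w}{\widetilde}

\begin{document}
\title[$B$-rigidity of flag $2$-spheres]{A short proof of the $B$-rigidity of flag $2$-spheres without $4$-belt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Ma and Wang proved that a flag $2$-sphere without $4$-belt is determined by the cohomology ring of its moment-angle complex. We give a short proof, valid over the integers and over every field. The conjugacy of maximal tori replaces the separable circuit condition and the annihilator lemma, and the remaining steps are counting arguments.
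\end{abstract}
\maketitle

\section{Introduction}
Throughout, simplicial complexes are finite, every element of the vertex set is a face, and $\kk$ is a field unless another choice is indicated. The moment-angle complex of $K$ is written $\ZZ_K$. The following question goes back to Buchstaber \cite{B08}.

\begin{que}
For which complexes $K$ does the graded ring $H^*(\ZZ_K;\kk)$ determine the combinatorial type of $K$?
\end{que}

Passing to the cone over $K$ multiplies $\ZZ_K$ by a disk, so cones have to be disregarded. This convention is tacit in \cite{FMW15} and explicit in \cite{FMW20}. A complex determined in this sense is called \emph{$B$-rigid over $\kk$}.

Fan, Ma and Wang \cite[Theorem 3.1]{FMW15} showed that flag $2$-spheres without $4$-belt are $B$-rigid over $\mathbb{Z}$. Their proof rests on four results:
\begin{enumerate}[(1)]
\item the separable circuit condition, obtained by repeatedly rerouting a circuit on the sphere;
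\item a strict inequality between dimensions of annihilators, deduced from (1);
\item a ring-theoretic characterization of flag $2$-spheres, taken from \cite{FW};
\item a lower bound theorem for Gorenstein* complexes, used with the Avramov--Golod theorem to show that the second complex is a sphere.
\end{enumerate}
The later treatments \cite{BE,BEMPP,E} concern polytopes. They simplify (3) but keep (1) and (2). The extension to higher dimensions in \cite{FMW20} is also based on (1).

The proof below uses none of (1)--(4). The purpose of (1) and (2) is to show that a given isomorphism matches the missing edges of the two complexes. However, it is enough that \emph{some} isomorphism does so, and this holds for any two complexes with isomorphic rings: each multigrading is a torus of automorphisms, and two tori commute after one of them is conjugated. In place of (3) and (4) we count edges and triangles. Apart from the conjugacy theorem, we quote only the standard description of $H^*(\ZZ_K;\kk)$ and Poincar\'e duality.

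Conjugating tori is a known device in isomorphism problems; see Gubeladze \cite{G} for monoid rings and D\'iaz and Samper \cite{DS} for Stanley--Reisner varieties. We have not seen it applied to $B$-rigidity. Counting the factors of a belt class, and reading Alexander duality off the Poincar\'e pairing, are ideas from \cite{FW}. The use of $H^4$ to detect missing triangles is due to Erokhovets \cite[Proposition 2.2]{E}. Our last two steps, which recognize links and then edges, adapt \cite[Lemmas 3.5 and 3.6]{FMW15} to a second complex that is not known to be a sphere. All of these steps are proved in full here.

\section{Definitions}
\begin{Def}
For a set $I$ of vertices, the \emph{full subcomplex} $K_I$ consists of the faces of $K$ contained in $I$. A \emph{missing face} is a minimal non-face. It is a \emph{missing edge} or a \emph{missing triangle} if it has two or three vertices, respectively. The complex is \emph{flag} if all missing faces are missing edges.
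\end{Def}

\begin{Def}
A set $B$ of $n\geq4$ vertices is an \emph{$n$-belt} if $K_B$ is the boundary of an $n$-gon. We write $N(v)$ for the set of neighbours of a vertex $v$.
\end{Def}

An $n$-belt contains $n(n-3)/2$ missing edges. In a flag $2$-sphere the link of $v$ is a full subcomplex, so $N(v)$ is a belt.

We omit the coefficient field from the notation and put $R(K)=H^*(\ZZ_K)$.

\begin{thm}[Hochster, Baskakov, Buchstaber--Panov; {\cite[Theorem 4.5.8]{BP}}]\label{thm:H}
There is a decomposition
\[R(K)=\bigoplus_{I,\,d}\w H^d(K_I),\]
where $\w H^d(K_I)$ lies in degree $|I|+d+1$ and $\w H^{-1}(K_\varnothing)=\kk$. The product of $\w H^p(K_I)$ and $\w H^q(K_J)$ is zero if $I\cap J\neq\varnothing$. Otherwise it lies in $\w H^{p+q+1}(K_{I\cup J})$ and is induced, up to sign, by the map of cochains $\sigma^*\otimes\tau^*\mapsto(\sigma\cup\tau)^*$, where non-faces are read as zero.
\end{thm}

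\begin{thm}[{\cite[Theorem 4.1.4]{BP}}]\label{thm:P}
If $K$ is a $2$-sphere with $m$ vertices, then $\ZZ_K$ is a closed orientable manifold of dimension $m+3$. Hence $R^{m+3}(K)$ is a line, and the pairing $R^q(K)\times R^{m+3-q}(K)\to R^{m+3}(K)$ is perfect.
\end{thm}

\begin{thm}[Borel; {\cite[\S21.3, Corollary A]{Hu}}]\label{thm:B}
In a linear algebraic group over an algebraically closed field, all maximal tori are conjugate.
\end{thm}

We call the spaces $\w H^d(K_I)$ the \emph{summands} of $R(K)$. The nonzero summands of degree $3$ are the lines $\w H^0(K_e)=\kk\w e$, one for each missing edge $e$.

\begin{Def}
A missing edge $e$ is a \emph{factor} of $y\in R(K)$ if $y\in\w e\cdot R(K)$.
\end{Def}

By Theorem \ref{thm:H}, $e$ is a factor of $y$ exactly when it is a factor of the projection of $y$ to each summand. If $e$ is a factor of $0\neq y\in\w H^d(K_I)$, then $e\subset I$ and $y=\w ex$ with $x\in\w H^{d-1}(K_{I\setminus e})$. In particular, $d\geq1$ unless $I=e$.

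\begin{lem}\label{lem:factor}
Let $e\subset I$ be a missing edge.
\begin{enumerate}[(a)]
\item If $e$ is a factor of $y\in\w H^d(K_I)$, then every $d$-cycle $z$ of $K_I$ with $y(z)\neq0$ passes through both vertices of $e$.
\item Suppose that $\w H^1(K_I)$ is a line, that $B$ is a belt with $e\subset B\subset I$, and that the two arcs of $B\setminus e$ lie in different components of $K_{I\setminus e}$. Then $e$ is a factor of every element of $\w H^1(K_I)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a$ be either vertex of $e$, and represent $\w e$ by a multiple of $a^*$. Up to a nonzero scalar, $\w ex$ is represented by the cochain that equals $x(\sigma)$ on $\{a\}\cup\sigma$ and vanishes on faces not containing $a$. This proves (a). For (b), let $x$ be the indicator function of the component containing one arc. The cochain is then nonzero on exactly one edge of $B$, so $\w ex\neq0$.
\end{proof}

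\section{Results}
\begin{thm}\label{thm:main}
Let $K$ be a flag $2$-sphere without $4$-belt, let $K'$ be any simplicial complex, and let $\kk$ be $\mathbb{Z}$ or a field. If $H^*(\ZZ_K;\kk)\cong H^*(\ZZ_{K'};\kk)$ as graded $\kk$-algebras, then $K'$ is combinatorially equivalent to the join of $K$ with a possibly empty simplex. In particular, $K'$ is combinatorially equivalent to $K$ unless it is a cone.
\end{thm}

After tensoring with $\mathbb{C}$ or with an algebraic closure, we may assume that $\kk$ is an algebraically closed field. We first match the missing edges and the belts of the two complexes. This part, which ends with Corollary \ref{cor:belts}, applies to any $K$ and $K'$ with $R(K)\cong R(K')$. We then count the vertices and triangles of $K'$, and finally match the links.

\begin{lem}\label{lem:torus}
There is a graded isomorphism $\phi\colon R(K)\to R(K')$ such that $\phi$ and $\phi^{-1}$ both carry each one-dimensional summand into a summand.
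\end{lem}
\begin{proof}
Identify both rings with one algebra $R$. Since $R$ is finite-dimensional, its graded automorphisms form a linear algebraic group $G$. Given a scalar $t_v\in\kk^\times$ for each vertex $v$ of $K$, multiplication by $\prod_{v\in I}t_v$ on each $\w H^d(K_I)$ is an automorphism, by Theorem \ref{thm:H}. These automorphisms form a torus $T\subset G$, whose weight spaces in each degree are the summands of $R(K)$. In the same way $K'$ gives a torus $T'\subset G$.

By Theorem \ref{thm:B}, we can change the identification by an element of $G$ so that $T$ and $T'$ lie in the same maximal torus. They then commute, so each preserves the weight spaces of the other. Thus a one-dimensional summand for either complex is spanned by a weight vector of the other torus.
\end{proof}

Fix such a $\phi$. In degree $3$ it gives a bijection $e\mapsto e'$ between the missing edges of $K$ and those of $K'$, such that $e$ is a factor of $y$ if and only if $e'$ is a factor of $\phi(y)$.

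\begin{lem}\label{lem:count}
In any complex $L$, a nonzero class $y\in\w H^d(L_I)$ with $d\geq1$ has at most $|I|(|I|-d-2)/2$ factors. If equality holds with $d=1$ and $|I|\geq4$, then $I$ is a belt.
\end{lem}
\begin{proof}
Choose a $d$-cycle $z$ with $y(z)\neq0$. If $d=1$, take $z$ to be a chordless circuit, which is possible because such circuits span the $1$-cycles. By Lemma \ref{lem:factor}(a), all factors of $y$ lie in the vertex set $J\subset I$ of $z$. Each vertex of $z$ belongs to at least two $d$-faces of $z$, so it has at least $d+1$ neighbours in $J$. Hence $J$ contains at most $|J|(|J|-d-2)/2$ missing edges. This gives the bound, and equality forces $J=I$.
\end{proof}

\begin{cor}\label{cor:belts}
There is a bijection $B\mapsto B'$ between the belts of $K$ and those of $K'$ such that $|B'|=|B|$, and $e\subset B$ if and only if $e'\subset B'$.
\end{cor}
\begin{proof}
Let $B$ be an $n$-belt and let $y$ span $\w H^1(K_B)$. By Lemma \ref{lem:factor}(b), the factors of $y$ are the $n(n-3)/2\geq2$ missing edges in $B$. The class $\phi(y)$ has as many factors. It lies in one summand $\w H^d(K'_I)$, where $|I|=n+1-d$ and $d\geq1$. Lemma \ref{lem:count} gives
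\[n(n-3)\leq(n+1-d)(n-1-2d),\]
with both terms on the right nonnegative. So $d=1$ and equality holds. Thus $B'=I$ is an $n$-belt, whose missing edges are the factors of $\phi(y)$. The same argument for $\phi^{-1}$ gives the inverse map.
\end{proof}

From now on $K$ is as in Theorem \ref{thm:main}. It has $m$ vertices, $3m-6$ edges and $2m-4$ triangles, and therefore $(m-3)(m-4)/2$ missing edges. By Corollary \ref{cor:belts}, $K'$ has no $4$-belt.

\begin{lem}\label{lem:global}
The complex $K'$ is the join of a possibly empty simplex with a full subcomplex $K'_W$ that has $m$ vertices, $3m-6$ edges and no missing triangle. Moreover,
\begin{equation}\label{eq:dual}
\dim\w H^i(K'_I)=\dim\w H^{1-i}(K'_{W\setminus I})\quad\text{for all $i$ and all }I\subset W.
\end{equation}
\end{lem}
\begin{proof}
The line $R^{m+3}(K')$ is a summand $\w H^d(K'_W)$, with $|W|=m+2-d$. The pairing of Theorem \ref{thm:P} is perfect on $R(K')$ as well. A summand $\w H^i(K'_I)$ can pair nontrivially only if $I\subset W$, and then only with $\w H^{d-1-i}(K'_{W\setminus I})$. So these two summands have equal dimension, and the summands with $I\not\subset W$ vanish. In particular $W$ contains every missing face, which gives the join decomposition.

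We claim that $d=2$. By duality, all $(m-3)(m-4)/2$ missing edges are factors of the top class. If $d\geq3$, Lemma \ref{lem:count} allows at most $(m-1)(m-6)/2$ factors, which is too few. Hence $d\leq2$ and $|W|\geq m$. For a belt $B=N(v)$ of $K$, the set $W\setminus B'$ is therefore nonempty, and $\w H^{d-2}(K'_{W\setminus B'})\neq0$ by duality. Thus $d=2$, $|W|=m$, and \eqref{eq:dual} holds. Since the numbers of missing edges agree, $K'_W$ has $3m-6$ edges.

Consider any complex with $m$ vertices, $3m-6$ edges, and $t$ triples of pairwise adjacent vertices. Summing $\dim\w H^0$ over all triples of vertices gives
\[\dim R^4=2\binom m3-(m-2)(3m-6)+t.\]
So $t$ is the same for $K$ and $K'_W$, and $t=2m-4$ because $K$ is flag. On the other hand, \eqref{eq:dual} gives $H_1(K'_W)=0$ and $H_2(K'_W)\neq0$. The boundary map from $2$-chains to $1$-cycles is thus surjective and not injective. The $1$-cycles have dimension at least $(3m-6)-(m-1)=2m-5$, so $K'_W$ has at least $2m-4$ two-dimensional faces. Hence all $t$ triples are faces.
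\end{proof}

Replacing $K'$ by $K'_W$ changes no nonzero summand, so we assume $K'=K'_W$.

\begin{lem}\label{lem:link}
For each vertex $v$ of $K$ there is a vertex $v'$ of $K'$ with $N(v')=N(v)'$.
\end{lem}
\begin{proof}
Given a belt in either complex, call a vertex $w$ outside it
\begin{itemize}
\item an \emph{apex} if $w$ is adjacent to the whole belt;
\item \emph{peripheral} if its neighbours in the belt form a face, possibly empty;
\item a \emph{shortcut} otherwise.
\end{itemize}
Let $B=N(v)$ and $n=|B|$. The vertex $v$ is an apex of $B$. Every other vertex outside $B$ is peripheral, since together with $v$ and two non-adjacent neighbours in $B$ it would form a $4$-belt.

\emph{The belt $B'$ has no shortcut.} Suppose $w$ is one. Take a maximal arc of non-neighbours of $w$ in $B'$. The two vertices bounding this arc are distinct and non-adjacent, because $w$ is not peripheral. With the arc and $w$ they form a belt $C'$ such that $C'\setminus B'=\{w\}$. Let $C$ be the corresponding belt of $K$, and put $l=|C|\geq5$. Exactly $l-3$ missing edges of $C'$ are not contained in $B'$, so the same holds for $C$ and $B$. Two vertices of $C\setminus B$ would give at least $2(l-3)-1>l-3$ such missing edges. Hence $C\setminus B$ is a single vertex. This vertex has a non-neighbour and two non-adjacent neighbours in $B$, so it is a shortcut of $B$, a contradiction.

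\emph{The belt $B'$ has an apex.} Let $D\subset R^{n+3}(K)$ be the space of classes that have every missing edge of $B$ as a factor. It is the sum of its intersections with the summands $\w H^d(K_I)$ for which $I\supset B$, $d\geq1$ and $|I|+d=n+2$. As $\w H^2(K_B)=0$, only the summands $\w H^1(K_{B\cup\{w\}})$ with $w\notin B$ contribute. If $w$ is an apex, then $K_{B\cup\{w\}}$ is a cone and the summand is zero. If $w$ is peripheral, then $K_{B\cup\{w\}}$ is the polygon together with a cone over one of its faces. The summand is then a line, and it lies in $D$ by Lemma \ref{lem:factor}(b). So $\dim D$ is the number of peripheral vertices, which is $m-n-1$.

This computation used only the absence of shortcuts and of missing triangles, so it also applies to $B'$ and $\phi(D)$. Of the $m-n$ vertices outside $B'$, exactly $m-n-1$ are therefore peripheral. The remaining one is an apex $v'$.

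Finally, $K'_{B'}$ is a circle and $K'_{B'\cup\{v'\}}$ is a cone. By \eqref{eq:dual}, $K'_{W\setminus B'}$ is disconnected and becomes connected when $v'$ is deleted. So $v'$ is an isolated vertex of it, that is, $N(v')=B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $v$ is the only apex of $N(v)$, distinct vertices give distinct belts. Hence $v\mapsto v'$ is injective, and it is bijective because both complexes have $m$ vertices.

Let $\{u,v\}$ be an edge of $K$. The two neighbours of $u$ on the belt $N(v)$ form a missing edge $e\subset N(u)\cap N(v)$. Then $e'\subset N(u')\cap N(v')$. So $u'$ and $v'$ are adjacent, as otherwise $e'\cup\{u',v'\}$ would be a $4$-belt. Both complexes have $3m-6$ edges, so $v\mapsto v'$ is an isomorphism of their graphs. Since $K$ is flag, this identifies $K'$ with a subcomplex of $K$. We have $\w H^2(K')\neq0$ by \eqref{eq:dual}, whereas $\w H^2$ vanishes on every proper subcomplex of a $2$-sphere. Therefore $K'=K$.
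\end{proof}

\begin{rem}
For integral coefficients, Sylow's theorem can replace Theorem \ref{thm:B}. Let $r$ be the rank of $H^*(\ZZ_K;\mathbb{Z})$ and take a prime $\ell>r$. Work over a finite field $\mathbb{F}_q$ with $q\equiv1\pmod\ell$ whose characteristic does not divide the order of the torsion subgroup. The diagonal subgroup of $GL_r(\mathbb{F}_q)$ has index congruent to $r!$ modulo $\ell$, so every $\ell$-subgroup of $G$ is abelian. In the proof of Lemma \ref{lem:torus}, let the $t_v$ be $\ell$-th roots of unity, and conjugate the resulting groups $T$ and $T'$ into one Sylow $\ell$-subgroup of $G$. The later steps are valid over any field.
\end{rem}

The sphere dual to a fullerene, that is, to a simple $3$-polytope whose facets have five or six sides, is flag and has no $4$-belt (see \cite[\S2.1]{BEMPP} and the references there). We thus recover the application given in \cite{FMW15}.

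\begin{cor}
The sphere dual to a fullerene is $B$-rigid over $\mathbb{Z}$ and over every field.
\end{cor}

\end{document}
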